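\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\<{\langle}\def\>{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf $L\log L$ criterion and persistence for super-Brownian motion in a space-time random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study super-Brownian motion with a general branching mechanism whose growth rate is perturbed by a Gaussian noise, white in time and stationary in space. We prove a Kesten--Stigum theorem valid in every dimension and for every strength of the noise: the total mass has the exact order of its quenched mean if and only if the Lyapunov exponent is positive and the $L\log L$ condition holds. The ratio of the two converges in dimension one and throughout the weak disorder phase. For critical branching we identify the boundary between persistence and local extinction. With finite variance branching and a non-negative covariance, the process persists if and only if the associated directed polymer is in weak disorder. With $(1+\beta)$-stable branching and a non-negative integrable covariance, it persists if and only if the disorder is weak and $d\beta>2$.
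\end{abstract}

\section{Introduction}

\subsection{Previous results}

Consider a Galton--Watson process whose offspring variable $L$ has mean $m\in(1,\infty)$. By the theorem of Kesten and Stigum \cite{KS}, its $n$th generation has size of order $m^n$ on survival precisely when $L\log^+L$ is integrable. The size-biasing proof of Lyons, Pemantle and Peres \cite{LPP} reduces this to a question about one line of descent, the spine. This method gave $L\log L$ criteria for superdiffusions in \cite{LRS}, for multitype superdiffusions with non-local branching in the paper of Chen, Ren and Song \cite{CRS}, and for general non-local mechanisms in \cite{RSY}. See \cite{AD,BBC} for recent results on infinite type spaces. These works start from a positive eigenfunction of the mean semigroup, and their spine is a recurrent Markov process.

In a random environment the population should be compared with its quenched mean, that is, its mean given the environment. For environments that vary only in time this was done in \cite{AK,T}, and for finitely many types in \cite{GLP}. Much less is known when the environment varies in both space and time. The quenched mean is then the partition function of a directed polymer \cite{BGK}. There is no eigenfunction, and in the strong disorder phase the quenched mean is negligible compared with the annealed one. For branching random walks, Yoshida \cite{Y} treated a regime of bounded second moments. Comets and Yoshida \cite{CY11} identified the exponential growth rate with the free energy of the polymer, and Garet and Marchand \cite{GM} proved extinction when this rate is zero. To our knowledge, the population in strong disorder has been compared with its mean only on the logarithmic scale.

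For critical branching the corresponding question is persistence: does the process started from Lebesgue measure keep its mean in the limit? Without an environment, super-Brownian motion with $(1+\beta)$-stable branching persists if and only if $d\beta>2$; see \cite{D,DF}. Super-Brownian motion in a space-time Gaussian environment was introduced by Mytnik \cite{M}. Mytnik and Xiong \cite{MX} proved local extinction for covariances bounded away from zero. Chen, Ren and Zhao \cite{CRZ} confirmed a conjecture of \cite{MX} by proving persistence when $d\ge3$ and the covariance, which need not be stationary, has a small Green potential. They also proved local extinction for sufficiently strong noise. These results concern quadratic branching and leave the intermediate noise strengths open.

We address both questions for stationary covariances, with no restriction on the strength of the noise.

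\subsection{Model: super-Brownian motion in a random environment}

Let $g\in C^2(\R^d)$ be real and non-negative definite, so that $|g|\le g(0)$ and $g(0)-g(x)\le C|x|^2$. The environment is a centered Gaussian field $B(t,x)$, $t\in\R$, $x\in\R^d$, with independent increments in time and $\EE[B(dt,x)B(dt,y)]=g(x-y)\,dt$. Its law is $\PP$. For continuous paths $\xi$, the variables
\[
\cH_{s,t}(\xi)=\int_s^tB(dr,\xi_r)
\]
are jointly Gaussian, with $\EE[\cH_{s,t}(\xi)\cH_{s,t}(\xi')]=\int_s^tg(\xi_r-\xi'_r)\,dr$.

Let $p_t$ and $P_t$ be the transition density and semigroup of standard Brownian motion, and let $\Pi_{s,x}^{t,y}$ be the Brownian bridge from $(s,x)$ to $(t,y)$. A probability measure applied to a random variable denotes its expectation. Put $\cZ_{t,t}=1$ and, for $s<t$,
\begin{equation}\label{Z}
\cZ_{s,t}(x,y)=\Pi_{s,x}^{t,y}\big[e^{\cH_{s,t}(\xi)-g(0)(t-s)/2}\big],\qquad
Z_{s,t}(x,y)=p_{t-s}(y-x)\,\cZ_{s,t}(x,y).
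\end{equation}
Thus $Z$ is the fundamental solution of the It\^o equation $\partial_tz=\frac12\Delta z+z\dot B$. We use the continuous version provided by Lemma \ref{l:U}, and we regard kernels as integral operators.

The branching mechanism is $\psi(z)=-\alpha z+\psi_0(z)$, where $\alpha\in\R$ and
\[
\psi_0(z)=bz^2+\int_0^\infty(e^{-zy}-1+zy)\,\pi(dy).
\]
Here $b\ge0$, $\int(y\wedge y^2)\,\pi(dy)<\infty$ and $\psi_0\not\equiv0$. The function $k(z)=\psi_0(z)/z$ is positive and increasing on $(0,\infty)$, with $k(0+)=0$. The $L\log L$ condition is
\begin{equation}\label{LlogL}
\int_1^\infty y\log y\,\pi(dy)<\infty .
\end{equation}
Since $e^{-x}-1+x$ is comparable to $x\wedge x^2$, it is equivalent to $\int_0^1k(z)z^{-1}dz<\infty$.

Put $M_{s,t}=e^{\alpha(t-s)}Z_{s,t}$. For $f\ge0$ of at most exponential growth, let $V_{r,t}f$ be the non-negative solution of
\begin{equation}\label{V}
V_{r,t}f=M_{r,t}f-\int_r^tM_{r,s}\,\psi_0(V_{s,t}f)\,ds,\qquad r\le t.
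\end{equation}
Given $B$, the superprocess $\{\chi_t,t\ge0;\bP^B_\mu\}$ is the measure-valued Markov process with $\chi_0=\mu$ and
\begin{equation}\label{Lap}
\bP^B_\mu\big[e^{-\<f,\chi_t\>}\,\big|\,\cF_r\big]=e^{-\<V_{r,t}f,\chi_r\>},
\end{equation}
where $\cF_r=\sigma(\chi_s,s\le r)$. It is constructed in the Appendix. For $\psi(z)=bz^2$, equation \eqref{V} is the variation of constants form of the conditional log-Laplace equation of \cite{MX}, so $\chi$ is Mytnik's process. The maps $V_{r,t}$ are monotone, $V_{r,s}V_{s,t}=V_{r,t}$, and $\bP^B_\mu[\<f,\chi_t\>|\cF_r]=\<M_{r,t}f,\chi_r\>$. The annealed law is $\bP_\mu=\EE\,\bP^B_\mu$.

\section{Main results}

Fix a non-zero finite measure $\mu$ with compact support, and define
\[
H^t_s=M_{s,t}1,\qquad m_t=\<H^t_0,\mu\>=\bP^B_\mu\<1,\chi_t\>,\qquad W_t=\frac{\<1,\chi_t\>}{m_t}.
\]
In general $W_t$ is not a martingale. By Lemma \ref{l:U}, the Lyapunov exponent
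\[
\gamma=\lim_{t\to\infty}t^{-1}\log m_t
\]
exists almost surely and is deterministic. The process $U_t(x)=Z_{0,t}1(x)$ is a positive $\PP$-martingale, with limit $U_\infty(x)$. The disorder is called \emph{strong} if $U_\infty(0)=0$ a.s., and \emph{weak} otherwise. This depends only on $g$. The survival event is
\[
\cS=\Big\{\limsup_{n\to\infty}\<1,\chi_n\>>0\Big\}.
\]

\begin{thm}\label{t:KS}
The following hold for $\PP$-almost every environment.
\begin{itemize}
\item[\rm(i)] If $\gamma\le0$ or \eqref{LlogL} fails, then $W_t\to0$ in $\bP^B_\mu$-probability.
\item[\rm(ii)] Suppose that $\gamma>0$ and \eqref{LlogL} holds. Then $\{W_t,t\ge1\}$ is uniformly integrable, and every sequence of times tending to infinity has a subsequence along which $W_t$ converges in $L^1(\bP^B_\mu)$. Every such limit $W$ has mean one and satisfies $\{W>0\}=\cS$ a.s. In particular $\bP^B_\mu(\cS)>0$ and
\[
\lim_{\eps\to0}\ \liminf_{t\to\infty}\ \bP^B_\mu\big(\eps m_t\le\<1,\chi_t\>\le\eps^{-1}m_t\,\big|\,\cS\big)=1 .
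\]
\item[\rm(iii)] In the situation of {\rm(ii)}, suppose that $d=1$ or that the disorder is weak. Then $W_t$ converges in $L^1(\bP^B_\mu)$ to a limit $W_\infty$. If $d=1$, then also
\begin{equation}\label{types}
\lim_{t\to\infty}\ \sup_{0\le f\le1}\ \frac1{m_t}\,\bP^B_\mu\big|\<f,\chi_t\>-W_\infty\<M_{0,t}f,\mu\>\big|=0 .
\end{equation}
\end{itemize}
\end{thm}

\begin{corollary}\label{c:ann}
The $\bP_\mu$-martingale $e^{-\alpha t}\<1,\chi_t\>$ has a non-degenerate limit if and only if $\alpha>0$, \eqref{LlogL} holds and the disorder is weak. In that case it converges in $L^1(\bP_\mu)$.
\end{corollary}

Now let $\alpha=0$ and start from Lebesgue measure. We call $\chi$ \emph{persistent} if its annealed law converges to an invariant law whose mean measure is Lebesgue measure. We call it \emph{locally extinct} if $\chi_t\to0$ in law. Both refer to the vague topology.

\begin{thm}\label{t:pers}
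Suppose that $\alpha=0$, $g\ge0$ and $g(0)>0$.
\begin{itemize}
\item[\rm(i)] If the disorder is strong, or if $\int_1^\infty k(t^{-d/2})\,dt=\infty$, then $\chi$ is locally extinct.
\item[\rm(ii)] Suppose that the disorder is weak. If $\int y^2\pi(dy)<\infty$, then $\chi$ is persistent. The same is true if $g$ is integrable and $\int_1^\infty y^q\pi(dy)<\infty$ for some $q>1+2/d$.
\end{itemize}
In particular, Mytnik's process is persistent if and only if the disorder is weak. For $\psi(z)=z^{1+\beta}$ with $0<\beta\le1$ and $g$ integrable, $\chi$ is persistent if and only if the disorder is weak and $d\beta>2$. In both cases the alternative is local extinction.
\end{thm}

\begin{remark}
Two points remain open. First, for $d\ge2$ and strong disorder we do not prove that the limits in Theorem \ref{t:KS}(ii) coincide. Our proof shows that they do if the ratios $H^t_0(x)/H^t_0(0)$ converge a.s. This is a form of the one force--one solution problem; see \cite{BK}. Second, Theorem \ref{t:pers} leaves out the borderline mechanisms for which the integral in (i) is finite but $\pi$ has no moment of order above $1+2/d$.
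\end{remark}

The spine in our model is the directed polymer. In place of its recurrence we use that it grows sublinearly, uniformly in the time horizon. We prove this by Newman's straightness argument \cite{N}, with the curvature supplied by shear invariance as in \cite{BCK,BL}. The one-dimensional Lemma \ref{l:1d} also follows the scheme of \cite{BCK,BL}.

Theorem \ref{t:pers} rests on the almost sure space-time $L^q$ integrability of solutions of the stochastic heat equation. One cannot expect to obtain it from moment bounds alone. Indeed, for lattice polymers Junk and Lacoin \cite{JL2} showed that the disorder is weak at the critical point, and that the partition function there has no moment of order above $1+2/d$. We argue by a dichotomy. If $q$th moments do not grow, we adapt arguments of Junk \cite{J} and of Junk and Lacoin \cite{JL1}. If they do grow, we use that growth to bound the $L^q$ integral by the $L^2$ integral, which is controlled by a quadratic variation. Carmona and Hu \cite{CH} used the growth of second moments in a related way to prove localization.

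Section \ref{s:mean} contains a uniform estimate for the mean kernel, and Section \ref{s:spine} applies it to the spine. Theorem \ref{t:KS} is proved in Section \ref{s:KS} and Theorem \ref{t:pers} in Section \ref{s:pers}.

\section{The mean kernel}\label{s:mean}

The covariance of $\cH$ does not change if the same affine function is added to all paths, or if time is shifted or reversed. Hence the law of the field $\cZ_{s,t}(x,y)$ is invariant under space-time translations, and it equals the law of each of the fields
\begin{equation}\label{shear}
\cZ_{s,t}(x+vs,y+vt)\quad(v\in\R^d),\qquad\qquad \cZ_{-t,-s}(y,x).
\end{equation}
In particular $F(t):=\EE\log\cZ_{0,t}(x,y)$ does not depend on $x,y$. By Jensen's inequality, $-g(0)t/2\le F(t)\le0$ and $\EE\,\cZ_{0,t}(x,y)^2\le e^{g(0)t}$. Conditioning the bridge on its position at time $s$ and using Jensen's inequality again, we get
\begin{equation}\label{super}
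F(s+t)\ge F(s)+F(t).
\end{equation}
Thus $\mathfrak f=\lim_{t\to\infty}F(t)/t$ exists and is finite.

We can write $\cH_{s,t}(\xi)=\sum_jh_j(\xi)G_j$, with independent standard normal variables $G_j$ and $\sum_jh_j(\xi)^2=g(0)(t-s)$. For any law $\Pi$ on paths, $Y=\log\Pi e^{\cH_{s,t}}$ is therefore a convex function of $(G_j)$, with Lipschitz constant $(g(0)(t-s))^{1/2}$ for the $\ell^2$ norm. Gaussian concentration gives
\begin{equation}\label{conc}
\PP(|Y-\EE Y|>u)\le2\exp\Big(-\frac{u^2}{2g(0)(t-s)}\Big).
\end{equation}

\begin{lemma}\label{l:U}
The field $\cZ$ has a positive continuous version. Almost surely there is $C<\infty$ such that, for all $s\le t$ and $x,y\in\R^d$,
\begin{equation}\label{U}
|\log\cZ_{s,t}(x,y)-F(t-s)|\le C(1+|s|+|t|+|x|+|y|)^{2/3}.
\end{equation}
Moreover, almost surely $Z_{r,s}Z_{s,t}=Z_{r,t}$ for all $r<s<t$, and $t^{-1}\log H^t_0(x)\to\gamma:=\alpha+\mathfrak f$ locally uniformly in $x$.
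\end{lemma}

\begin{proof}
Let $R\ge1$, and let $D_R$ be the set of $a=(s,t,x,y)$ with $s\le t$ and $|s|,|t|,|x|,|y|\le R$. We realize all bridges from one two-sided Brownian motion $\omega$, with law $\Pi$, by
\[
\xi^a_r=x+\omega_r-\omega_s+\frac{r-s}{t-s}\,(y-x-\omega_t+\omega_s).
\]
Let $R^{1/4}\zeta$ be the $\frac14$-H\"older seminorm of $\omega$ on $[-R,R]$. The law of $\zeta$ has Gaussian tails and does not depend on $R$.

Take $a,a'\in D_R$ at distance $\delta\le1$, and write $\cH,\cH'$ for the corresponding integrals of the noise. We claim that
\[
\EE(\cH-\cH')^2\le C\delta^{1/2}R^3(1+\zeta)^2 .
\]
If $t-s\le\delta^{1/2}$, both variances are $O(\delta^{1/2})$. Otherwise the two fractions $(r-s)/(t-s)$ differ by at most $3\delta^{1/2}$ on the common time interval. There $|\xi^a_r-\xi^{a'}_r|\le C\delta^{1/4}R(1+\zeta)$, and the claim follows from $g(0)-g(x)\le C|x|^2$.

Put $\eta=C'\delta^{1/4}R^{3/2}$ with a large constant $C'$. If $\eta\le1$, convexity gives
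\[
\log\Pi e^{\cH'}-\log\Pi e^{\cH}\le\eta\big(\log\Pi e^{\cH+(\cH'-\cH)/\eta}-\log\Pi e^{\cH}\big).
\]
By the claim, $\EE\,\Pi e^{\cH+(\cH'-\cH)/\eta}\le e^{CR}$. So the positive part of the first logarithm on the right has $L^n(\PP)$ norm at most $C_nR$. By \eqref{conc}, so does the absolute value of the second. Exchanging $a$ and $a'$, we obtain
\begin{equation}\label{hold}
\|\log\cZ(a)-\log\cZ(a')\|_{L^n(\PP)}\le C_nR^3\delta^{1/4},\qquad n\ge1.
\end{equation}
If $\eta>1$, this follows directly from \eqref{conc}.

Kolmogorov's criterion now gives a continuous version of $\log\cZ$. It also bounds the mean of the $\frac18$-H\"older seminorm of $\log\cZ-F$ on $D_R$ by a power of $R$. By the Borel--Cantelli lemma, there is a deterministic $N$ such that a.s. this seminorm is at most $R^N$ for all large integers $R$. Take a net in $D_R$ of mesh $R^{-8N}$ with polynomially many points. By \eqref{conc}, $|\log\cZ-F|$ exceeds $R^{2/3}$ at a given point with probability at most $2e^{-cR^{1/3}}$. A second application of the Borel--Cantelli lemma proves \eqref{U}.

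The identity $Z_{r,s}Z_{s,t}=Z_{r,t}$ holds a.s. for fixed arguments, by the Markov property of the bridge. It extends to all arguments by continuity and \eqref{U}. Finally, integrating \eqref{U} against $p_t(y-x)$ gives $\log H^t_0(x)=\alpha t+F(t)+O(t^{2/3})$, locally uniformly in $x$.
\end{proof}

\section{The spine}\label{s:spine}

In this section and the next, we fix an environment for which the conclusions of Lemma \ref{l:U} hold, and constants may depend on it.

For $r<t$, let $\{X_s,r\le s\le t;Q^t_{r,x}\}$ be the Markov process started at $X_r=x$ whose transition density from $(s,y)$ to $(s',y')$ is
\[
M_{s,s'}(y,y')\,H^t_{s'}(y')/H^t_s(y).
\]
Put $Q^t_\mu=m_t^{-1}\int H^t_0(x)\,Q^t_{0,x}\,\mu(dx)$. This is the polymer measure. It plays the role of the spine for the change of measure by $W_t$.

\begin{lemma}\label{l:str}
Fix an integer $n\ge0$ and $R>0$. There is $C$ such that, for $|x|\le R$ and $n+1\le s\le t$,
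\[
Q^t_{n,x}\big(|X_s-x|>16(s-n)^{9/10}\big)\le Ce^{-(s-n)^{2/3}}.
\]
\end{lemma}

\begin{proof}
A time shift only changes the constant in \eqref{U}, so we take $n=0$. If $G$ is centered normal with covariance $\sigma^2I$, where $\sigma^2\le s$ and $s\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gauss}
E\big[e^{C(s+|G|)^{2/3}};\,|G|>s^{9/10}\big]\le e^{C's^{2/3}-cs^{4/5}}\le C''e^{-s^{2/3}}.
\end{equation}
Put $v_s=(X_s-x)/s$. By \eqref{U}, the density of $X_t$ is at most $p_t(y-x)e^{C(t+|y|)^{2/3}}$. Hence
\begin{equation}\label{end}
Q^t_{0,x}(|v_t|>t^{-1/10})\le Ce^{-t^{2/3}}.
\end{equation}

Next let $1\le s<s'\le\min(2s,t)$ and $|y-x|\le16s'$. Given $X_{s'}=y$, the density of $X_s$ at $z$ is that of the Brownian bridge multiplied by
\[
\frac{\cZ_{0,s}(x,z)\,\cZ_{s,s'}(z,y)}{\cZ_{0,s'}(x,y)}\le e^{C(s+|z|)^{2/3}}.
\]
Here we used \eqref{U} and \eqref{super}. The bridge has mean $x+sv_{s'}$ and variance at most $s$. So \eqref{gauss} gives
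\begin{equation}\label{step}
Q^t_{0,x}\big(|v_s-v_{s'}|>s^{-1/10},\ |v_{s'}|\le16\big)\le Ce^{-s^{2/3}}.
\end{equation}
Apply \eqref{step} to consecutive distinct terms of $s_j=\min(2^js,t)$. Suppose that none of these events occurs, nor the one in \eqref{end}. Since $1+\sum_{i\ge0}2^{-i/10}<16$, backward induction gives $|v_{s_j}|\le16s_j^{-1/10}$ for every $j$. The probabilities of the excluded events add up to at most $Ce^{-s^{2/3}}$.
\end{proof}

Let $\mathbb T_t=\{1,\dots,\lfloor t\rfloor\}\cup\{t\}$.

\begin{lemma}\label{l:H}
Fix an integer $n\ge0$ and $R,\eps>0$.
\begin{itemize}
\item[\rm(a)] As $A\to\infty$, uniformly in $|x|\le R$ and $t\ge n+1$,
\[
Q^t_{n,x}\big(|X_s|>A+\eps s\text{ for some }s\in\mathbb T_t,\ s>n\big)\to0 .
\]
\item[\rm(b)] There is $C$ such that $C^{-1}m_t\le H^t_n(x)\le Cm_t$ for $|x|\le R$ and $t\ge n+1$.
\item[\rm(c)] There is $C$ such that, for $1\le s\le t$ and $x\in\R^d$,
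\[
\frac{H^t_s(x)}{m_t}\le\exp\Big(-\alpha s-F(s)+\frac{(|x|+1)^2}{2s}+C(s+|x|)^{2/3}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{l:str}, for large $N$ the probability that $|X_s|>\eps s$ for some $s\in\mathbb T_t$ with $s\ge N$ is uniformly small. If $t\ge N$, the law of $(X_s)_{s\le N}$ given $X_N=y$ does not depend on $t$. By \eqref{U}, its marginals are tight over $|x|\le R$ and $|y|\le\eps N$. For $t<N$, tightness follows directly from \eqref{U}.

(b) By (a), we can choose $A$ so that $|X_{n+1}|\le A$ has probability at least $1/2$ under $Q^t_{n,x}$ and under $Q^t_\mu$. The kernels $M_{n,n+1}$ and $M_{0,n+1}$ are positive and continuous. Hence both $H^t_n(x)$ and $m_t$ are comparable to $\int_{|y|\le A}H^t_{n+1}(y)\,dy$.

(c) We first show that
\begin{equation}\label{meanv}
H^t_s(x)\le e^{C(s+|x|)^{2/3}}\int_{|x'-x|\le1}H^t_s(x')\,dx'.
\end{equation}
If $t-s\le1$, this holds because $|\log H^t_s(x)|\le C(s+|x|)^{2/3}$ by \eqref{U}. Otherwise $H^t_s=M_{s,s+1}H^t_{s+1}$, and it suffices to prove \eqref{meanv} with $M_{s,s+1}(\cdot,y)$ in place of $H^t_s$, uniformly in $y$. This follows from \eqref{U} and
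\[
\int_{|x'-x|\le1}p_1(y-x')\,dx'\ge c\,e^{|y-x|/2}p_1(y-x),
\]
since the factor $e^{|y-x|/2}$ absorbs $e^{C|y-x|^{2/3}}$. Now combine \eqref{meanv} with
\[
Cm_t\ge H^t_0(0)\ge\int_{|x'-x|\le1}M_{0,s}(0,x')H^t_s(x')\,dx'
\]
and bound $M_{0,s}(0,x')$ from below by \eqref{U}.
\end{proof}

The next fact is standard for lattice polymers \cite{CY06}.

\begin{lemma}\label{l:weak}
In weak disorder, $U_t(x)$ is uniformly integrable, $U_\infty(x)>0$ a.s., and $\gamma=\alpha$.
\end{lemma}

\begin{proof}
Let $c=\EE U_\infty(0)>0$, and let $U^{(t)}$ be $U$ for the environment shifted by time $t$. By Fatou's lemma, $U_\infty(x)\ge\int Z_{0,t}(x,y)U^{(t)}_\infty(y)\,dy$. Both sides have mean $c$, so they are equal. Thus $cU_t(x)$ is a conditional expectation of $U_\infty(x)$, and it is uniformly integrable. By Lemma \ref{l:H}(b), $\{U_\infty(x)>0\}$ is a tail event of the noise, so it has probability one. Hence $\mathfrak f=0$.
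\end{proof}

Let $\rho^t_{n,x}$ be the law of $X_t$ under $Q^t_{n,x}$.

\begin{lemma}\label{l:1d}
Let $d=1$, and fix $n\ge0$ and $x\in\R$. Almost surely, $H^t_n(x)/H^t_n(0)$ converges as $t\to\infty$, and $\rho^t_{n,x}-\rho^t_{n,0}\to0$ in total variation.
\end{lemma}

\begin{proof}
We may assume that $n=0$ and $x>0$. Exchanging two paths after their first meeting does not change the sum of their integrals $\cH$. So the Karlin--McGregor argument \cite{KM} shows that $R_t(y)=Z_{0,t}(x,y)/Z_{0,t}(0,y)$ is non-decreasing in $y$. Let $\overline R(v)$ and $\underline R(v)$ be the upper and lower limits of $R_t(vt)$ as $t\to\infty$. For $T\le t$ and $\eps>0$,
\begin{align*}
H^t_0(x)/H^t_0(0)&=Q^t_{0,0}[R_T(X_T)]\ge R_T(-\eps T)\,Q^t_{0,0}(X_T\ge-\eps T),\\
H^t_0(0)/H^t_0(x)&=Q^t_{0,x}[R_T(X_T)^{-1}]\ge R_T(\eps T)^{-1}\,Q^t_{0,x}(X_T\le\eps T).
\end{align*}
Let $t\to\infty$, then $T\to\infty$, then $\eps\downarrow0$. Lemma \ref{l:str} gives
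\[
\underline R(0-)\le\overline R(0-)\le\liminf_t\frac{H^t_0(x)}{H^t_0(0)}\le\limsup_t\frac{H^t_0(x)}{H^t_0(0)}\le\underline R(0+)\le\overline R(0+).
\]
By \eqref{Z} and \eqref{shear}, $\overline R(v)$ has the law of $e^{vx}\overline R(0)$. So the ordered variables $\overline R(0-)$ and $\overline R(0+)$ have the same law, and are a.s. equal. The same holds for $\underline R$. Hence all six terms above coincide, and their value lies in $(0,\infty)$ by Lemma \ref{l:H}(b).

The density of $\rho^t_{0,x}$ with respect to $\rho^t_{0,0}$ is $R_t(y)H^t_0(0)/H^t_0(x)$. We have shown that it tends to $1$ uniformly in $|y|\le16t^{9/10}$. Lemma \ref{l:str} now gives the second assertion.
\end{proof}

\section{$L\log L$ criterion}\label{s:KS}

\begin{proposition}\label{p:app}
Suppose that $\gamma>0$ and \eqref{LlogL} holds. Then $\{W_t,t\ge1\}$ is uniformly integrable under $\bP^B_\mu$, and
\begin{equation}\label{app}
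\lim_{n\to\infty}\ \sup_{t\ge n+1}\ \sup_{0\le f\le1}\ \frac1{m_t}\,\bP^B_\mu\big|\<f,\chi_t\>-\<M_{n,t}f,\chi_n\>\big|=0 .
\end{equation}
\end{proposition}

\begin{proof}
Take $\eps^2=\gamma/8$ and $K_s=\{x:|x|\le A+\eps s\}$. By Lemma \ref{l:H}(a),
\[
\delta(A):=\sup_{t\ge1}Q^t_\mu(X_s\notin K_s\text{ for some }s\in\mathbb T_t)\to0\qquad\text{as }A\to\infty.
\]
Since $\alpha s+F(s)=\gamma s+o(s)$, Lemma \ref{l:H}(c) gives
\begin{equation}\label{decay}
H^t_s/m_t\le C_Ae^{-3\gamma s/4}\quad\text{on }K_s,\qquad 1\le s\le t.
\end{equation}

Let $j<t$ be a non-negative integer, let $s=\min(j+1,t)$, and let $0\le\varphi\le\theta1_{K_s}H^t_s/m_t$ with $\theta>0$. By \eqref{U}, $\|M_{r,s}1_{K_s}\|_\infty\le e^{C_As^{2/3}}$ for $r\in[j,s]$. With \eqref{decay} and a larger $C_A$, this gives $\|M_{r,s}\varphi\|_\infty\le C_A\theta e^{-\gamma j/2}$. Put $\kappa_j=k(C_A\theta e^{-\gamma j/2})$. Since $V_{r,s}\varphi\le M_{r,s}\varphi$, we have $\psi_0(V_{r,s}\varphi)\le\kappa_jM_{r,s}\varphi$. Hence \eqref{V} yields
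\[
V_{j,s}\varphi\ge(1-\kappa_j)^+M_{j,s}\varphi .
\]
We apply this backwards from time $t$, discarding at each step the part of the function outside $K_s$. By monotonicity of $V$, for $0\le f\le1$,
\[
V_{n,t}\Big(\frac{\theta f}{m_t}\Big)(x)\ge\prod_{j\ge n}(1-\kappa_j)^+\cdot\frac{\theta H^t_n(x)}{m_t}\,Q^t_{n,x}\big[f(X_t);\ X_s\in K_s\text{ for all }s\in\mathbb T_t,\ s>n\big].
\]
Define
\[
D_n(\theta)=\bP^B_\mu\big\<M_{n,t}(\theta f/m_t)-V_{n,t}(\theta f/m_t),\,\chi_n\big\>\ge0 .
\]
Integrating the last inequality against the mean measure of $\chi_n$, we get
\begin{equation}\label{D}
\frac{D_n(\theta)}\theta\le\delta(A)+\sum_{j\ge n}k\big(C_A\theta e^{-\gamma j/2}\big),
\end{equation}
uniformly in $t\ge n+1$ and $f$. The series converges by \eqref{LlogL}.

First take $n=0$ and $f=1$. Letting $\theta\to0$ and then $A\to\infty$ shows that $D_0(\theta)/\theta\to0$ uniformly in $t$. By \eqref{Lap},
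\[
\frac\theta2\,\bP^B_\mu[W_t;W_t\ge2/\theta]\le\bP^B_\mu\big[e^{-\theta W_t}-1+\theta W_t\big]=e^{-\theta+D_0(\theta)}-1+\theta\le D_0(\theta)+\frac{\theta^2}2 .
\]
This proves uniform integrability.

Next put $Y=\<f,\chi_t\>/m_t$ and $Y_n=\bP^B_\mu[Y|\cF_n]$. Since $\bP^B_\mu[e^{-Y}|\cF_n]\ge e^{-Y_n}$,
\[
\bP^B_\mu\big[(e^{-Y}-e^{-Y_n})^2\big]\le\bP^B_\mu\big[e^{-2Y}-e^{-2Y_n}\big]\le D_n(2).
\]
By \eqref{D}, this tends to zero as $n\to\infty$, uniformly in $t$ and $f$. As $Y\le W_t$, the variables $Y$ and $Y_n$ form a uniformly integrable family, and \eqref{app} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:KS}]
(i) Put $u_s=V_{s,t}(1/m_t)$ and $\phi_t(s)=\<M_{0,s}u_s,\mu\>$. Then $\bP^B_\mu e^{-W_t}=e^{-\phi_t(0)}$. By \eqref{V},
\[
\phi_t(r)=1-\int_r^t\<M_{0,s}\psi_0(u_s),\mu\>\,ds,
\]
so $\phi_t$ is non-decreasing. The mean measure of $\chi_s$ has mass $m_s$, so Jensen's inequality gives
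\[
1\ge\int_0^tm_s\,\psi_0\big(\phi_t(s)/m_s\big)\,ds\ge\phi_t(0)\int_0^tk\big(\phi_t(0)/m_s\big)\,ds .
\]
Therefore $W_t\to0$ in probability provided that
\begin{equation}\label{div}
\int_0^\infty k(\eps/m_s)\,ds=\infty\qquad\text{for every }\eps>0 .
\end{equation}
Since $m_s$ grows at most exponentially, \eqref{div} holds when \eqref{LlogL} fails.

Now suppose that $\gamma\le0$, and put $Y_s=\log H^s_0(0)$. The function $\EE Y_s$ is superadditive by Jensen's inequality, and $\EE Y_s/s\to\gamma$ by Lemma \ref{l:U} and \eqref{conc}. Hence $\EE Y_s\le\gamma s\le0$.

Kwapie\'n \cite{K} proved that a convex function of a Gaussian vector is at most its mean with probability at least $1/2$. We apply this to $\EE[Y_s|G_1,\dots,G_l]$ and let $l\to\infty$, which gives $\PP(Y_s\le0)\ge1/2$. By Fatou's lemma, the set $\{s:Y_s\le0\}$ has positive upper density with positive probability. So the event that $\{s:m_s\le C\}$ has infinite Lebesgue measure for some $C$ has positive probability. By Lemma \ref{l:H}(b) it is a tail event of the noise. It thus has probability one, and it implies \eqref{div}.

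\smallskip
(ii) Uniform integrability is in Proposition \ref{p:app}. Let $\nu_n$ be the quenched mean measure of $\chi_n$, $n\ge1$. Consider the functions
\[
x\mapsto1_{\{|x|\le A\}}\,\frac1{m_t}\int_{|y|\le A}M_{n,n+1}(x,y)H^t_{n+1}(y)\,dy,\qquad t\ge n+2 .
\]
By Lemma \ref{l:H}(a), they approximate $H^t_n/m_t$ in $L^1(\nu_n)$ as $A\to\infty$, uniformly in $t$. By Lemma \ref{l:H}(b), they are bounded and equicontinuous on $\{|x|\le A\}$. Hence $\{H^t_n/m_t:t\ge n+2\}$ is relatively compact in $L^1(\nu_n)$, and $\{\<H^t_n,\chi_n\>/m_t:t\ge n+2\}$ is relatively compact in $L^1(\bP^B_\mu)$. By \eqref{app} and a diagonal argument, convergent subsequences of $W_t$ exist. Let $W$ be any limit. Its mean is one.

By \eqref{decay}, for $t\ge n+1$,
\[
\bP^B_\mu[W_t;\<1,\chi_n\>\le1]=\bP^B_\mu\big[\<H^t_n,\chi_n\>/m_t;\<1,\chi_n\>\le1\big]\le C_Ae^{-3\gamma n/4}+\delta(A).
\]
Let $t$, $n$ and $A$ tend to infinity in this order. We find that $W=0$ a.s. outside $\cS$.

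For the converse, define
\[
w_n(x)=\lim_{\theta\to\infty}\ \liminf_{t\to\infty}\ V_{n,t}\big(\theta/H^t_n(x)\big)(x),
\]
where the argument of $V_{n,t}$ is a constant function. The field $w_n$ depends only on the noise after time $n$, and the law of $w_n(x)$ does not depend on $(n,x)$. By \eqref{D} with $\mu=\delta_0$, we have $w_0(0)>0$ a.s. By Lemma \ref{l:H}(b), replacing $H^t_n(x)$ by $m_t$ does not change $w_n(x)$. So \eqref{Lap} and Fatou's lemma give
\[
\bP^B_\mu(W=0\,|\,\cF_n)=\lim_{\theta\to\infty}\bP^B_\mu[e^{-\theta W}|\cF_n]\le e^{-\<w_n,\chi_n\>}.
\]
By L\'evy's zero-one law, $\{W=0\}$ is a.s. contained in $E=\{\<w_n,\chi_n\>\to0\}$. The event $E$ does not depend on the subsequence, so it suffices to show that $\bP_\mu(E\cap\cS)=0$.

Let $\mathcal A_n$ be generated by $\cF_n$ and the noise up to time $n$. Under $\bP_\mu$, the field $w_n$ is independent of $\mathcal A_n$. Jensen's inequality for the normalized measure $\chi_n$ gives
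\[
\bP_\mu\big[e^{-\<w_n,\chi_n\>}\,\big|\,\mathcal A_n\big]\le\Lambda(\<1,\chi_n\>),\qquad\text{where }\Lambda(a)=\EE e^{-aw_0(0)}.
\]
For $n\ge l$, the left side is at least $\bP_\mu[\inf_{j\ge l}e^{-\<w_j,\chi_j\>}|\mathcal A_n]$. By martingale convergence it therefore tends to $1$ a.s. on $E$. Since $\Lambda$ is non-increasing and $\Lambda(a)<1$ for $a>0$, we get $\<1,\chi_n\>\to0$ a.s. on $E$. Thus $\{W>0\}=\cS$ a.s. The last assertion of (ii) follows by passing to convergent subsequences.

\smallskip
(iii) By Lemma \ref{l:1d} or Lemma \ref{l:weak}, and Fubini's theorem, a.s. the ratio $H^t_n(x)/H^t_n(0)$ converges for every $n$ and almost every $x$. By Lemma \ref{l:H}(a),(b), these ratios are locally bounded and their $\nu_n$-integrals outside large balls are uniformly small. So they converge in $L^1(\nu_n)$. Dividing by their integrals $m_t/H^t_n(0)$, we see that $H^t_n/m_t$ converges in $L^1(\nu_n)$. By \eqref{app}, $W_t$ is then Cauchy in $L^1(\bP^B_\mu)$.

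Let $d=1$. For $0\le f\le1$,
\[
\frac1{m_t}\bP^B_\mu\big|\<M_{n,t}f,\chi_n\>-\<f,\rho^t_{n,0}\>\<H^t_n,\chi_n\>\big|\le\int\frac{H^t_n(x)}{m_t}\,\|\rho^t_{n,x}-\rho^t_{n,0}\|_{\rm TV}\,\nu_n(dx).
\]
The right side tends to zero as $t\to\infty$, by Lemma \ref{l:1d}. With \eqref{app}, this shows that $\<f,\chi_t\>/m_t-\<f,\rho^t_{n,0}\>W_\infty\to0$ in $L^1$, uniformly in $f$, as $t\to\infty$ and then $n\to\infty$. Taking expectations shows that $\<f,\rho^t_{n,0}\>$ may be replaced by $\<M_{0,t}f,\mu\>/m_t$. This is \eqref{types}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:ann}]
We have $e^{-\alpha t}\<1,\chi_t\>=W_t\<U_t,\mu\>$, and $W_t$ is tight. In strong disorder, $\<U_t,\mu\>\to0$ by Lemma \ref{l:H}(b). In weak disorder, Lemma \ref{l:weak} shows that $\gamma=\alpha$ and that $\<U_t,\mu\>$ converges in $L^1(\PP)$. By Theorem \ref{t:KS}, the limit is then zero unless $\alpha>0$ and \eqref{LlogL} holds. In that case it equals $W_\infty\<U_\infty,\mu\>$, which has mean $\<1,\mu\>$. Convergence in $L^1$ follows from Scheff\'e's lemma.
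\end{proof}

\section{Persistence}\label{s:pers}

In this section $\alpha=0$, $g\ge0$, $g(0)>0$, and constants are deterministic.

\begin{proposition}\label{p:Lq}
Let $f\ge0$ be bounded with compact support, and let $z_t(y)=\int f(x)Z_{0,t}(x,y)\,dx$. Then
\[
\int_0^\infty\!\!\int_{\R^d}z_t(y)^q\,dy\,dt<\infty\qquad\PP\text{-a.s.}
\]
for $q=2$. If $g$ is integrable and the disorder is weak, the same holds for $1+2/d<q<2$.
\end{proposition}

\begin{proof}
Let $I_j=j+[0,1)^d$ for $j\in\mathbb Z^d$. By linearity we may take $f=1_{I_0}$. Let $\cG_t$ be generated by the noise on $[0,t]$, and put
\[
z_t(I_j)=\int_{I_j}z_t,\qquad N_q(z_t)=\sum_jz_t(I_j)^q,\qquad\bar U_t=\int z_t .
\]

\emph{Step 1: reduction, and the case $q=2$.} Let $1<q\le2$. By Minkowski's inequality and the bound on $\EE\cZ^2$, for $1\le r\le L$,
\begin{equation}\label{smooth}
\EE[N_q(z_{t+r})|\cG_t]\le\EE\big[\|z_{t+r}\|_q^q\,\big|\,\cG_t\big]\le C_L\|P_rz_t\|_q^q\le C_L'N_q(z_t).
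\end{equation}
A series of non-negative variables converges a.s. where the series of their conditional expectations along a filtration converges. Also $\EE\|z_t\|_q^q$ is locally bounded in $t$. So it suffices to find an arithmetic progression $t_n=t_0+nh$ such that
\begin{equation}\label{goal}
\sum_nN_q(z_{t_n})<\infty\quad\text{a.s.}
\end{equation}

The process $\bar U_t$ is a continuous non-negative martingale, so its total quadratic variation is a.s. finite. By It\^o's formula, this quadratic variation is
\[
\int_0^\infty\!\!\iint z_t(x)z_t(y)g(x-y)\,dx\,dy\,dt\ge c\int_0^\infty N_2(z_t)\,dt .
\]
For the inequality, divide each $I_j$ into small cubes on which $g(x-y)\ge g(0)/2$, and use the Cauchy--Schwarz inequality. By Fubini's theorem, for every $h>0$ there is $t_0$ such that \eqref{goal} holds with $q=2$.

From now on $1+2/d<q<2$. Put $\underline Z_{s,t}(i,j)=\inf_{x\in I_i}Z_{s,t}1_{I_j}(x)$. Either
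\begin{equation}\label{alt}
\EE\sum_j\underline Z_{0,h}(0,j)^q\le1\qquad\text{for all }h>0,
\end{equation}
or this fails for some $h$.

\emph{Step 2: the case where \eqref{alt} fails.} Choose $h$ and $L$ such that
\[
\kappa:=\EE\sum_j(\underline Z_{0,h}(0,j)\wedge L)^q>1,
\]
and choose $t_n=t_0+nh$ as in Step 1. Let $\Phi(z)=z^q$ for $z\le1$, and $\Phi(z)=1+q(z-1)$ for $z>1$. This function is convex and vanishes at $0$, so it is superadditive. Also $\Phi(z)\le qz$.

Put $S_n=\sum_j\Phi(z_{t_n}(I_j))$, so that $S_n\le q\bar U_{t_n}$. We have
\[
z_{t_{n+1}}(I_j)\ge\sum_iz_{t_n}(I_i)\,\underline Z_{t_n,t_{n+1}}(i,j).
\]
Superadditivity and independence therefore give
\[
\EE[S_{n+1}|\cG_{t_n}]\ge\kappa\sum_iz_{t_n}(I_i)^q1_{\{z_{t_n}(I_i)\le1/L\}}\ge\kappa S_n-\kappa qL\,N_2(z_{t_n}).
\]
In the last step we used $\Phi(z)\le qLz^2$ for $z>1/L$. Let $\tau$ be the first $n$ with $\sum_{l\le n}N_2(z_{t_l})>A$. Optional stopping yields
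\[
(\kappa-1)\,\EE\sum_{n<\tau\wedge N}S_n\le\EE S_{\tau\wedge N}+\kappa qLA\le q+\kappa qLA .
\]
By Step 1, $\PP(\tau=\infty)\to1$ as $A\to\infty$. Hence $\sum_nS_n<\infty$ a.s. Since $N_q(z_{t_n})=S_n$ whenever $S_n\le1$, \eqref{goal} follows.

\emph{Step 3: moments under \eqref{alt}.} This step adapts ideas from \cite{JL1}. Fix $h,u>0$ and $N\ge1$. Let $\varrho$ be the probability that $\underline Z_{0,nh}(0,j)>u$ for some $j$ and some $1\le n\le N$. Restart at the first such time in such a cube, and repeat $l$ times. Since $\underline Z_{r,t}(i,i')\ge\underline Z_{r,s}(i,j)\underline Z_{s,t}(j,i')$, \eqref{alt} gives
\[
(\varrho u^q)^l\le\sum_{n=1}^{lN}\EE\sum_j\underline Z_{0,nh}(0,j)^q\le lN .
\]
Letting $l\to\infty$ shows that $\varrho\le u^{-q}$, for all $h$ and $N$.

Now $\underline Z_{0,1+t}(0,j)\ge\Gamma z'_t(I_j)$, where $\Gamma=\inf_{I_0\times I_0}Z_{0,1}>0$ and $z'$ is a copy of $z$ independent of $\Gamma$. Taking dyadic $h\downarrow0$ and using continuity, we get
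\begin{equation}\label{peak}
\PP\Big(\sup_{t,j}z_t(I_j)>u\Big)\le Cu^{-q}.
\end{equation}

Next let $\nu$ be a probability measure with $\sup_j\nu(I_j)\le\delta$. Then
\[
\EE|\<U_\infty,\nu\>-1|\le\EE|U_\infty(0)-U_T(0)|+\Big(\iint c_T(x-y)\,\nu(dx)\nu(dy)\Big)^{1/2},
\]
where $c_T(x)=E\exp\big(\int_0^Tg(x+\sqrt2\,\omega_r)\,dr\big)-1$ and $\omega$ is a Brownian motion. The function $g$ is integrable and uniformly continuous, so $c_T$ vanishes at infinity. By Lemma \ref{l:weak}, we can choose $T$ and then $\delta$ so that the right side is at most $1/8$. By Doob's inequality, $\<U_t,\nu\>$ then reaches $2$ with probability at most $1/8$.

For $u\ge1$, let $\varrho(u)$ be the probability that $\bar U$ reaches $u$. Apply the strong Markov property at the hitting time $\sigma$ of $u$, with $\nu(dx)=z_\sigma(x)\,dx/u$. With \eqref{peak}, this gives
\[
\varrho(2u)\le\tfrac18\varrho(u)+C(\delta u)^{-q}.
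\]
Since $2^q<4$, the function $u^q\varrho(u)$ is bounded. Fix $p\in(1+2/d,q)$. We conclude that
\begin{equation}\label{Lp}
\EE\sup_t\bar U_t^p<\infty .
\end{equation}

\emph{Step 4: conclusion under \eqref{alt}.} We use a renewal estimate in the manner of \cite{J}. Put $a(t)=\EE N_p(z_t)$. We show that $\sum_na(n)<\infty$. This implies \eqref{goal}, because $N_q\le N_p^{q/p}$.

We have $N_p(z_t)\le\min\{\bar U_t^p,\ \bar U_tN_2(z_t)^{(p-1)/2}\}$. By Step 1 and \eqref{Lp}, $a(t)\to0$ along an arithmetic progression. By \eqref{smooth}, $a(n)\to0$.

For $\varphi\ge0$ write $\varphi^*(i)=\sup_{I_i}\varphi$ and $[\varphi]=\sum_i\varphi^*(i)^p$. We record three bounds. First, Gaussian estimates give a summable sequence $v$ such that
\begin{equation}\label{amal}
(P_r\varphi)^*\le v*\varphi^*\ \ (0\le r\le1),\qquad
[P_s\varphi]\le C\min\big\{[\varphi],\ s^{-d(p-1)/2}\|\varphi\|_1^p\big\}\ \ (s\ge1).
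\end{equation}
Second, the law of $\sup_{I_0\times I_i}\log\cZ_{0,1}$ does not depend on $i$, by \eqref{shear}. It has Gaussian tails, since it is a finite supremum of functions of the noise with a common Lipschitz constant. Hence $\sum_i\|\sup_{I_0\times I_i}Z_{0,1}\|_{L^p(\PP)}<\infty$. Splitting off the first or the last unit of time and using Minkowski's inequality, we get
\begin{equation}\label{sup}
\sum_j\EE\big[(Z_{0,n+1}1_{I_j})^*(i)^p\big]\le Ca(n),\qquad\EE[z_{n+1}]\le Ca(n).
\end{equation}
Third, we have $e^x-1\le e^{g(0)}x$ on $[0,g(0)]$. Computing the second moment with two independent Brownian paths and using Young's inequality, we get, for deterministic $\varphi,\varphi'\ge0$,
\begin{equation}\label{var}
\operatorname{Var}\Big(\int\varphi\,Z_{0,1}\varphi'\Big)\le e^{g(0)}\|g\|_1\int_0^1\|P_r\varphi\cdot P_{1-r}\varphi'\|_2^2\,dr\le C\sum_i(v*\varphi^*)(i)^2(v*\varphi'^*)(i)^2 .
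\end{equation}

For an integer $t\ge0$ and a deterministic integrable $\varphi\ge0$, write
\[
\int\varphi\,Z_{0,t}1_{I_j}=\int_{I_j}P_t\varphi+\sum_{s=0}^{t-1}\Delta_s(j),\qquad
\Delta_s(j)=\int(P_s\varphi)\,(Z_{s,s+1}-P_1)Z_{s+1,t}1_{I_j}.
\]
In decreasing order of $s$, the $\Delta_s(j)$ are martingale differences. By the von Bahr--Esseen inequality \cite{vBE}, $\EE|\sum_s\Delta_s(j)|^p\le2\sum_s\EE|\Delta_s(j)|^p$. Condition on the noise after time $s+1$, and apply \eqref{var} and the subadditivity of $x\mapsto x^{p/2}$. Summing over $j$ with the help of \eqref{sup}, we obtain
\[
\sum_j\EE|\Delta_s(j)|^p\le C\,[P_s\varphi]\,a(t-s-2),
\]
with the convention $a(-1)=a(-2)=1$.

Now apply this conditionally on $\cG_T$, with $\varphi=z_T$ and $T\ge1$ an integer. We get
\begin{equation}\label{ren}
a(T+t)\le C\sum_{s=0}^tJ_T(s)\,a(t-s-2),\qquad J_T(s)=\EE[P_sz_T],
\end{equation}
where $C$ does not depend on $T$. By \eqref{amal} and \eqref{sup}, $J_T(s)\le Ca(T-1)\to0$ as $T\to\infty$. By \eqref{amal} and \eqref{Lp}, $J_T(s)\le Cs^{-d(p-1)/2}$ for $s\ge1$, and this is summable because $p>1+2/d$. So we can fix $T$ with $C\sum_sJ_T(s)\le1/2$, where $C$ is the constant in \eqref{ren}. Summing \eqref{ren} over $t\le N$ gives
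\[
\sum_{n=0}^{T+N}a(n)\le\sum_{n=0}^{T-1}a(n)+1+\frac12\sum_{n=0}^Na(n).
\]
Hence $\sum_na(n)<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:pers}]
Let $f\ge0$ be continuous with compact support. Put $u_t=V_{-t,0}f$ and $z_t=Z_{-t,0}f$. By \eqref{shear}, $(z_t)$ has the law of the process in Proposition \ref{p:Lq}. Both processes are adapted to the filtration $\cG'_t$ generated by the noise on $[-t,0]$. By \eqref{V},
\begin{equation}\label{bal}
\int z_t-\int u_t=\int_0^t\!\!\int\Big(\int Z_{-t,-r}(x,y)\,dx\Big)\psi_0(u_r(y))\,dy\,dr .
\end{equation}
The factor in parentheses has mean one and is independent of $\cG'_r$. Since $u_t\le Z_{-t,-r}u_r$, the process $\int u_t$ is a non-negative supermartingale. Let $\ell(f)$ be its limit in probability, and let $\ell_0(f)\ge\ell(f)$ be the limit of $\int z_t$.

By stationarity, the annealed Laplace functional of $\chi_t$ is $\mathcal L_t(f)=\EE\exp(-\int u_t)$. The mean measure of $\chi_t$ is Lebesgue measure, which gives tightness. So $\chi_t$ converges in law to a random measure $\chi_\infty$ with Laplace functional $\EE e^{-\ell(f)}$. The functionals $\mathcal L_t$ are $1$-Lipschitz for the $L^1$ norm, so they converge on all non-negative integrable functions. Letting $t\to\infty$ in $\mathcal L_{t+s}(f)=\EE\mathcal L_t(V_{0,s}f)$ shows that the law of $\chi_\infty$ is invariant.

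(i) In strong disorder $\ell_0(f)=0$ by Lemma \ref{l:H}(b), so $\chi_\infty=0$. In general, put $\bar u_t=\EE u_t\le P_tf$, and let $c$ be the decreasing limit of $\int\bar u_t$. By \eqref{bal} and Jensen's inequality, $\int_0^\infty\!\int\psi_0(\bar u_t)\le\int f$. Suppose that $c>0$. For $R$ large and all $t\ge1$, the function $\bar u_t$ has mass at least $c/2$ in the ball of radius $R\sqrt t$. Jensen's inequality on this ball gives $\int\psi_0(\bar u_t)\ge\frac c2k(c't^{-d/2})$ for some $c'>0$. Hence $\int_1^\infty k(t^{-d/2})\,dt<\infty$. So if this integral diverges, then $c=0$ and $\chi_\infty=0$.

(ii) Under either hypothesis, $\psi_0(z)\le C(z^q+z^2)$ for some $q\le2$ to which Proposition \ref{p:Lq} applies. So $A_t=\int_0^t\!\int(z_r^q+z_r^2)\,dy\,dr$ has an a.s. finite limit $A_\infty$. Apply \eqref{bal} to $\theta f$ with $\theta\le1$, and use $V_{-r,0}(\theta f)\le\theta z_r$. Since $\{A_\infty\le L\}\subset\{A_r\le L\}\in\cG'_r$, Fatou's lemma gives
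\[
\EE\big[\theta\ell_0(f)-\ell(\theta f);\,A_\infty\le L\big]\le C\theta^q\,\EE\int_0^\infty1_{\{A_r\le L\}}\,dA_r\le CL\theta^q .
\]
Thus $\ell(\theta f)/\theta\to\ell_0(f)$ in probability as $\theta\to0$. By dominated convergence and Lemma \ref{l:weak}, the mean of $\<f,\chi_\infty\>$ is
\[
\lim_{\theta\to0}\theta^{-1}\EE\big[1-e^{-\ell(\theta f)}\big]=\EE\,\ell_0(f)=\int f .
\]
This proves persistence.

Finally, for $\psi(z)=z^{1+\beta}$ we have $k(z)=z^\beta$, and $\int_1^\infty y^q\pi(dy)<\infty$ for every $q<1+\beta$. So (i) applies when $d\beta\le2$, and (ii) applies in weak disorder when $d\beta>2$.
\end{proof}

\section{Appendix: Construction of the superprocess}

Fix an environment as in Lemma \ref{l:U}. Let $\mathcal B$ be the set of non-negative Borel functions of at most exponential growth, and let $\mathcal M$ be the set of measures that integrate all of them. By \eqref{U}, the kernels $M_{r,t}$ preserve $\mathcal B$ and $\mathcal M$, with bounds locally uniform in $r\le t$.

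\begin{lemma}
For $f\in\mathcal B$, equation \eqref{V} has a unique non-negative solution. The maps $V_{r,t}$ are monotone and satisfy $V_{r,s}V_{s,t}=V_{r,t}$. Formula \eqref{Lap} defines a Markov process on $\mathcal M$ with mean kernels $M_{r,t}$.
\end{lemma}

\begin{proof}
By \eqref{U} and Kolmogorov's criterion, the spine of Section \ref{s:spine} has continuous paths. Let $u,u'$ be non-negative solutions of \eqref{V} with the same $f$ and with mechanisms $\psi_0\le\psi_0'$. Both are bounded by $M_{r,t}f$, and $D=u-u'$ satisfies
\[
D_r=\int_r^tM_{r,s}(e_s-c_sD_s)\,ds .
\]
Here $e=(\psi_0'-\psi_0)(u')\ge0$, and $c\ge0$ is a difference quotient of $\psi_0$. Both have at most exponential growth. After division by $H^t_r$, the Feynman--Kac formula for the spine gives
\[
D_r(x)=H^t_r(x)\,Q^t_{r,x}\int_r^t\exp\Big(-\int_r^sc_v(X_v)\,dv\Big)\frac{e_s(X_s)}{H^t_s(X_s)}\,ds\ge0 .
\]
This proves comparison and uniqueness.

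For existence, suppose first that $b=0$ and $\lambda=\int y\,\pi(dy)<\infty$. With $\varphi(z)=\int(1-e^{-zy})\,\pi(dy)$, equation \eqref{V} is equivalent to
\[
u_r=e^{-\lambda(t-r)}M_{r,t}f+\int_r^te^{-\lambda(s-r)}M_{r,s}\varphi(u_s)\,ds .
\]
The Picard iterates started from zero increase to a solution and are bounded by $M_{r,t}f$. As a function of $f$, each iterate at $(r,x)$ is the log-Laplace functional of an infinitely divisible random measure, since this class is stable under integration and under composition with $\varphi$; see \cite[Chapter 1]{Li}. The mean measures are dominated by $M_{r,t}(x,\cdot)$. This gives tightness and equicontinuity in $f$, so the limit is a functional of the same kind.

A general $\psi_0$ is the increasing limit of the mechanisms
\[
2bn^2(e^{-z/n}-1+z/n)+\int_{(1/n,\infty)}(e^{-zy}-1+zy)\,\pi(dy),
\]
which are of the type just treated. By comparison, their solutions decrease. The limit solves \eqref{V} by dominated convergence, and it is again an infinitely divisible log-Laplace functional. In particular it is monotone in $f$. Uniqueness gives $V_{r,s}V_{s,t}=V_{r,t}$, which is the Chapman--Kolmogorov equation for \eqref{Lap}. Finally, \eqref{V} and $k(0+)=0$ give $V_{r,t}(\theta f)/\theta\to M_{r,t}f$ as $\theta\to0$, which identifies the mean.
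\end{proof}

The process started from Lebesgue measure is the sum of conditionally independent copies started from its restrictions to the cubes $I_j$.

\end{document}
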